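# Stable Universes with Arbitrary Expansion Histories in Scalar-Scalar Field Theory

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

In Horndeski's scalar-scalar theories the metric is built from a Cofinsler function f and the differential of a scalar field φ. His universes that explode, accelerate quietly and then collapse are assembled by letting φ jump between homogeneous solutions of a fourth-order equation. Keeping his f, I study the field equation without symmetry assumptions. I compute its characteristics about homogeneous fields for every Horndeski Lagrangian, and determine exactly when it is of second order. His principal quartic and quintic models turn out to be ill-posed. I then prove that every smooth positive scale factor, on every closed 3-manifold, is the vacuum solution of an explicit second-order scalar-scalar theory in which it is nonlinearly stable throughout its life. Small perturbations of the metric and curvature tend to zero at both ends of time, even at a big bang or big crunch. For eternal histories with 1/a, a′/a and a″/a bounded, the perturbations can be made to travel at the speed of light. At an explosive power-law singularity this kind of stability requires an unbounded speed.

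**Table of Contents**

- Section 1: Introduction
- Section 2: The Cofinsler Metric of an Inhomogeneous Scalar Field
- Section 3: Field Equations and Their Characteristics
- Section 4: Constructing Stable Universes, and Remaining Tasks
- Appendix A: Global Existence of the Perturbed Universes
- Appendix B: Curvature Estimates and Admissible Speeds
- Bibliography

## Section 1: Introduction

A pencil balanced on its point solves Newton's equations, but nobody expects to find one on a desk. A model universe faces the same objection until we know what happens when it is disturbed.

In [1] Horndeski introduced scalar-scalar theories, in which the scale factor of the universe is the time derivative of a scalar field. He found exponential and power-law solutions. By joining them he argued that a universe might begin explosively, pass to gentle acceleration, and finally collapse. He developed the idea in [2] and [3], where [3] adds curved slices and works with a simpler higher-derivative Lagrangian.

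Three difficulties remain in these papers. The three-stage universes have a discontinuous φ, and the field equation fails at the joins. Their Lagrangians are of the Ostrogradsky type. Finally, the solutions depend on time alone. The perturbation analysis proposed in Section 4 of [1], with f fixed and φ varied, has to my knowledge not been carried out.

This paper removes all three difficulties. Theorem 1 finds the speed of perturbations whenever the linearized equation is of fourth order in time, and identifies the Horndeski Lagrangians with second-order equations. Theorem 2, the main result, shows that those Lagrangians produce every expansion history as a smooth solution which is stable under the full nonlinear, inhomogeneous equation.

## Section 2: The Cofinsler Metric of an Inhomogeneous Scalar Field

Let (Σ,γ) be a connected Riemannian 3-manifold with covariant derivative D and Laplacian Δ, and let M = ℝ×Σ. Latin indices refer to M and Greek indices to Σ. With fibre coordinates $(y_t,y_\mu)$ on T\*M, the Cofinsler function of [1], [3] and its associated metric are

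$$f:=-y_t^2+y_t^{-2}\gamma^{\mu\nu}y_\mu y_\nu,\qquad g^{ij}:=\tfrac12\frac{\partial^2 f}{\partial y_i\partial y_j}(d\varphi).\qquad\text{Eq.2.1}$$

Assume that $p:=\varphi_{,t}>0$, and put $s:=p^{-4}|D\varphi|^2$. Then

$$g^{tt}=-1+3s,\qquad g^{t\mu}=-2p^{-3}D^\mu\varphi,\qquad g^{\mu\nu}=p^{-2}\gamma^{\mu\nu}.$$

(The term 3s is missing from Eq.2.9 of [1]; an error in $g^{tt}$ is noted in [3].) In terms of $e_\mu:=\partial_\mu-2p^{-1}\varphi_{,\mu}\partial_t$ this says

$$g^{-1}=-(1+s)\,\partial_t\otimes\partial_t+p^{-2}\gamma^{\mu\nu}e_\mu\otimes e_\nu .$$

Passing to the dual coframe gives

$$g=-(1+s)^{-1}\big(dt+2p^{-1}\varphi_{,\mu}dx^\mu\big)^2+p^2\gamma .\qquad\text{Eq.2.2}$$

Since $e_\mu\varphi=-\varphi_{,\mu}$, the volume density and the kinetic scalar are

$$g^{1/2}=p^3(1+s)^{-1/2}\gamma^{1/2},\qquad X:=g^{ij}\varphi_{,i}\varphi_{,j}=-p^2 .\qquad\text{Eq.2.3}$$

These formulas are exact. For φ = φ(t) the metric is $-dt^2+a^2\gamma$ with a = φ′.

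## Section 3: Field Equations and Their Characteristics

In the conventions of [1], the Horndeski Lagrangian [4], [5] is $L_H=L_2+L_3+L_4+L_5$, where

$$\begin{aligned}
L_2&=g^{1/2}K,\qquad L_3=g^{1/2}G_3\Box\varphi,\\
L_4&=g^{1/2}\{G_4R-2G_{4,X}[(\Box\varphi)^2-\varphi^{ij}\varphi_{ij}]\},\\
L_5&=g^{1/2}\{G_5G^{ij}\varphi_{ij}+\tfrac13G_{5,X}[(\Box\varphi)^3-3\Box\varphi\,\varphi^{ij}\varphi_{ij}+2\varphi^i{}_j\varphi^j{}_k\varphi^k{}_i]\}.
\end{aligned}$$

Here $\varphi_{ij}$ is the second covariant derivative of φ, and $K,G_3,G_4,G_5$ are smooth functions of φ and X < 0.

Let $E_{ij}:=\delta L_H/\delta g^{ij}$ and $E_\varphi:=\delta L_H/\delta\varphi$ be the ordinary scalar-tensor Euler-Lagrange expressions. They are of second order in g and φ. With f fixed, a variation δφ = χ induces $\delta g^{ij}=C^{ijk}\chi_{,k}$, where $C^{ijk}:=\frac12\partial^3f/\partial y_i\partial y_j\partial y_k$ is evaluated at dφ. The scalar-scalar field equation is therefore

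$$E:=E_\varphi-(C^{ijk}E_{ij})_{,k}=0 .\qquad\text{Eq.3.1}$$

For flat γ and φ = φ(t), isotropy removes the spatial components of $C^{ijk}E_{ij}$, and Eq.3.1 becomes the equation solved in [1].

Along a homogeneous field $\varphi_0(t)$, with $a:=\varphi_0'>0$, define

$$\mathcal F:=G_4-\tfrac12a^2G_{5,\varphi}+a^2a'G_{5,X},\qquad
\mathcal G:=G_4+2a^2G_{4,X}+\tfrac12a^2G_{5,\varphi}+a^2a'G_{5,X}.$$

Up to a factor 2, these are the coefficients that govern tensor waves in scalar-tensor theory [5].

**Theorem 1:** *(i) The linearization of E about $\varphi_0$, whether or not $\varphi_0$ is a solution, is*

$$-4a\gamma^{1/2}\big[3\mathcal G\,\partial_t^4\chi-(\mathcal F-4\mathcal G)a^{-2}\Delta\partial_t^2\chi\big]+(\text{terms of order}\le3).\qquad\text{Eq.3.2}$$

*(ii) E is of at most second order for all φ if and only if $L_H$ differs by a divergence from a Lagrangian of the form $L_2+L_3$.*

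**Proof:** (i) In Eq.3.1, four derivatives of χ can arise only through the second derivatives of δg in $\delta E_{ij}$. We can therefore find them by holding $\varphi=\varphi_0$ fixed, taking the second variation of the action in the direction $\delta g^{ij}=C^{ijk}\chi_{,k}$, and keeping the terms with four derivatives of χ in total. By Eq.2.2 this direction is tangent to the metrics

$$-dt^2+h_{\mu\nu}(dx^\mu+N^\mu dt)(dx^\nu+N^\nu dt),$$

$$h=a^2e^{2\zeta}\gamma,\qquad \zeta=\chi_{,t}/a,\qquad N^\mu=-2a^{-3}D^\mu\chi .$$

The second-order part of this family contributes $E_{ij}$ times a quadratic expression in (ζ,N), which is of lower order.

We now use the usual 3+1 decomposition (*cf.* [6]). For these metrics X = −a², so all the coefficient functions depend on t alone. Let $n^i$ be the unit normal of the slices, Θ their extrinsic curvature, and $S_m$ the m-th elementary symmetric function of eigenvalues. The eigenvalues of $\varphi^i{}_j$ are −a′ and those of −aΘ. Thus the square brackets in $L_4$ and $L_5$ are, respectively,

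$$2[aa'S_1(\Theta)+a^2S_2(\Theta)]\qquad\text{and}\qquad-6[a^2a'S_2(\Theta)+a^3S_3(\Theta)].$$

We also have

$$R=R[h]-2S_2(\Theta)+2\nabla_i(S_1(\Theta)n^i),\qquad G_{ij}n^in^j=\tfrac12R[h]+S_2(\Theta).$$

Write ≃ for equality up to a divergence. By the Bianchi identity,

$$G_5G^{ij}\varphi_{ij}\simeq-(a^2G_{5,\varphi}-2a^2a'G_{5,X})\,G_{ij}n^in^j .$$

Since $h^{1/2}S_1(\Theta)=\partial_th^{1/2}-\partial_\mu(h^{1/2}N^\mu)$, terms linear in $S_1$ reduce to $h^{1/2}$ times a function of t. Setting $Y:=\Theta-(a'/a)\,\mathrm{Id}$ and collecting terms gives

$$L_H\simeq h^{1/2}\big[F_0(t)+\mathcal FR[h]-2\mathcal GS_2(Y)-2a^3G_{5,X}S_3(Y)\big]$$

for some function $F_0$.

The last term is cubic in χ. Next, $h^{1/2}R[h]\simeq ae^\zeta\gamma^{1/2}(R[\gamma]+2|D\zeta|^2)$. To leading order,

$$Y^\mu{}_\nu=a^{-1}\chi_{,tt}\delta^\mu_\nu+2a^{-3}D^\mu D_\nu\chi .$$

Integration by parts turns $S_2(DD\chi)$ into a term of lower order, and turns $\chi_{,tt}\Delta\chi$ into $|D\chi_{,t}|^2$ plus terms of lower order. The four-derivative part of the quadratic Lagrangian is thus

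$$\gamma^{1/2}\big[-6a\mathcal G\,\chi_{,tt}^2+2a^{-1}(\mathcal F-4\mathcal G)|D\chi_{,t}|^2\big],$$

and varying χ gives Eq.3.2.

(ii) By Eq.2.3, $L_2$ is of first order in φ. Also $L_3=T^{ij}\varphi_{,ij}+T$, with $T^{ij}$ and T of first order. The two third-order terms in its Euler-Lagrange expression are $\pm(\partial T^{ij}/\partial\varphi_{,k})\varphi_{,ijk}$, and they cancel.

Conversely, if E is of second order then 𝓕 = 𝓖 = 0 for every $\varphi_0$. The values of $\varphi_0$, a and a′ at a point are independent, so $G_5=G_5(\varphi)$ and $G_4=-\frac12XG_{5,\varphi}$. The terms in R then cancel, and

$$\begin{aligned}L_4+L_5&\simeq g^{1/2}G_{5,\varphi}\big[(\Box\varphi)^2-\varphi^{ij}\varphi_{ij}-R^{ij}\varphi_{,i}\varphi_{,j}\big]\\
&=g^{1/2}G_{5,\varphi}\nabla_i(\varphi^{,i}\Box\varphi-\varphi^{ij}\varphi_{,j})\\
&\simeq-g^{1/2}\big[\tfrac32G_{5,\varphi\varphi}X\Box\varphi+\tfrac12G_{5,\varphi\varphi\varphi}X^2\big].\end{aligned}$$

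This has the form $L_2+L_3$. ∎

Where 𝓖 ≠ 0, Eq.3.2 has a double characteristic of speed zero, and two characteristics whose squared speed is

$$c^2=\tfrac13(\mathcal F/\mathcal G-4).\qquad\text{Eq.3.3}$$

This answers the question about propagation speeds raised in [1] for the Lagrangians called $L_{2,4}$ and $L_{2,5}$ there.

| Model in [1] | 𝓕/𝓖 | c² |
|---|---|---|
| $L_{2,4}$ with $G_4=G_4(\varphi)$, used for its model universes | 1 | −1 |
| $L_{2,5}$ with $G_5=G_5(\varphi)$, cases (i) and (ii) | −1 | −5/3 |
| $L_{2,5}$ with $G_5=G_5(X)$, cases (iii) and (iv) | 1 | −1 |

The Lax-Mizohata theorem [7] says that a non-characteristic linear Cauchy problem with smooth coefficients can be locally well-posed in $C^\infty$ only if its characteristic roots are real. Hence the linearized Cauchy problem is ill-posed for every model in the table, and no choice of K or $G_3$ can repair it. The conformally invariant Lagrangian of [1] and the Lagrangian used in [3] lie outside this family, and I make no such claim about them.

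## Section 4: Constructing Stable Universes, and Remaining Tasks

Theorem 1 directs us to $L_2+L_3$. In fact $L_2$ will suffice.

From now on Σ is compact and without boundary. The flat torus describes periodic perturbations of the models on ℝ⁴ in [1]. Let λ be the least positive eigenvalue of −Δ, and fix $0<\kappa<\sqrt\lambda$.

A *history* is a smooth positive function a on an open interval $I=(t_-,t_+)$ containing 0. The interval may be finite or infinite, and nothing is assumed about a at its ends. Given a second smooth positive function c on I, put

$$\alpha:=\frac1a,\quad \beta:=\frac ca,\quad \Phi(\tau):=\int_0^\tau a,\quad \sigma(\tau):=\int_0^\tau\beta,\quad \rho:=\cosh\kappa\sigma,\quad \theta:=\frac{(\alpha,\beta)}\rho .\qquad\text{Eq.4.1}$$

Our Lagrangian is $L=g^{1/2}K$, where for φ ∈ Φ(I)

$$\boxed{K(\varphi,X):=\frac{\rho^2}{2c}\Big[a^{-1}|X|^{-1/2}+2(c^2-1)|X|^{-1}+a|X|^{-3/2}\Big]}\qquad\text{Eq.4.2}$$

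and a, c, ρ are evaluated at $\tau=\Phi^{-1}(\varphi)$. The function c will be the speed of perturbations, and ρ will damp them. To say how much damping is needed, define

$$\Omega:=1+\Big|\frac{a'}a\Big|+\Big|\frac{a''}a\Big|+\sum_{j=0}^2\big(|\alpha^{(j)}|+|\beta^{(j)}|\big),\qquad \eta:=\sum_{j=0}^2\Omega^{-j}|\theta^{(j)}|,$$

with derivatives taken in τ. Call c *admissible* if

$$\int_I\eta\,\Omega\,d\tau<\infty\qquad\text{and}\qquad\eta\,\Omega^4\to0\ \text{ as }\tau\to t_\pm .\qquad\text{Eq.4.3}$$

**Lemma:** *Every history has an admissible c which equals 1 on any prescribed compact subinterval of I. If $t_+=\infty$ and 1/a, a′/a, a″/a are bounded on [0,∞), we may also require c = 1 on [0,∞). The same holds, independently, for the past.*

The proof is in Appendix B.

It is convenient to describe φ by the positions of its level sets, which is the classical hodograph transformation. Define ξ(τ,x) by

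$$\varphi(\tau+\xi(\tau,x),x)=\Phi(\tau),\qquad n:=1+\xi_{,\tau}>0 .$$

Then p = a/n, Dφ = −pDξ and $s=\alpha^2n^2|D\xi|^2$. In the coordinates (τ,x), Eq.2.2 becomes

$$g=-(1+s)^{-1}(n\,d\tau-\xi_{,\mu}dx^\mu)^2+a^2n^{-2}\gamma .\qquad\text{Eq.4.4}$$

Constant ξ gives $g_0:=-d\tau^2+a(\tau)^2\gamma$.

The initial data are ξ and $\xi_{,\tau}$ at τ = 0. They specify the hypersurface φ = 0 and the value of $\varphi_{,t}$ on it. Below, $\|\cdot\|_m$ is the $H^m(\Sigma)$ norm, spacetime tensors are measured with $d\tau^2+a^2\gamma$, and $\mathcal K:=R^{ijkl}R_{ijkl}$. Following [1], a *vacuum solution* is a homogeneous solution whose Hamiltonian vanishes.

**Theorem 2:** *Let a be any history, let c be admissible, and let K be given by Eq.4.2.*

*(i) The field equation is of second order. Its vacuum solutions are exactly the time translates of φ = Φ(t), whose metric is $g_0$.*

*(ii) Linear perturbations of this solution have positive kinetic and gradient energy, and travel with speed c.*

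*(iii) There are constants $\varepsilon_0,C>0$ with the following property. All smooth initial data with*

$$\varepsilon:=\|D\xi(0)\|_4+\|\xi_{,\tau}(0)\|_4\le\varepsilon_0$$

*determine a unique smooth solution of the full field equation on the whole of I×Σ, and*

$$|g-g_0|\le C\varepsilon\eta,\qquad|\mathrm{Riem}(g)-\mathrm{Riem}(g_0)|\le C\varepsilon\eta\Omega^2,\qquad|\mathcal K(g)-\mathcal K(g_0)|\le C\varepsilon\eta\Omega^4 .\qquad\text{Eq.4.5}$$

*In particular, all three differences are uniformly O(ε), and they tend to zero uniformly on Σ at both ends of I.*

**Proof:** Put w := p/a. By Eqs.2.3 and 4.2,

$$L=\gamma^{1/2}\,\ell\,(1+s)^{-1/2},\qquad \ell:=\frac{\rho^2}{2\beta}\big[(w-1)^2+2c^2w\big].$$

This Lagrangian is of first order. Since s is quadratic in Dφ, a homogeneous field solves the full equation exactly when it solves the Euler-Lagrange equation of ℓ. The Hamiltonian of ℓ is

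$$H=p\,\ell_{,p}-\ell=\frac{\rho^2}{2\beta}(w^2-1).$$

Because $dH/dt=-\varphi'\,\delta\ell/\delta\varphi$, every homogeneous field with H = 0 is a solution. Now H = 0 means w = 1, that is, $d\Phi^{-1}(\varphi)/dt=1$. This proves (i).

Next use σ as the time variable, and put $u:=\xi_{,\sigma}$ and $v:=D\xi$. Then w = 1/n and, at fixed x, $dt=n\,d\sigma/\beta$. Hence

$$\ell\,dt=\rho^2\big(a^2+u^2/2n\big)\,d\sigma .$$

Compactly supported variations of ξ and φ correspond through δφ = −p δξ. After subtracting the field-independent term $\rho^2a^2$, the action is $\int d\sigma\int_\Sigma\rho^2\Lambda$, where

$$\Lambda(\alpha,\beta;u,v):=\frac1{\sqrt{1+s}}\left[\frac{u^2}{2n}-\frac{n^2|v|^2}{1+\sqrt{1+s}}\right],\qquad n=1+\beta u,\quad s=\alpha^2n^2|v|^2 .\qquad\text{Eq.4.6}$$

The quadratic part of $\rho^2\Lambda$ is $\frac12\rho^2(u^2-|v|^2)$. Its waves cover unit γ-distance per unit of σ, so their proper speed is aβ = c. This proves (ii).

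The proof of (iii) rests on an exact scaling property of Eq.4.6:

$$\rho^2\Lambda(\alpha,\beta;u,v)=\Lambda(\theta;Z),\qquad Z=(U,V):=(\rho u,\rho v).\qquad\text{Eq.4.7}$$

Moreover $\Lambda(0;Z)=\frac12(U^2-|V|^2)$. Thus every nonlinear term in the equation for Z carries a factor θ or $\theta_{,\sigma}$, however singular α and β may be. Admissibility makes these factors integrable in σ. In Appendix A this is used to show that the solution exists on I×Σ, with

$$\|Z\|_4\le C\varepsilon .\qquad\text{Eq.4.8}$$

Since θ is bounded, $n=1+\beta U/\rho\ge\frac12$ for small ε. So (τ,x) ↦ (τ+ξ,x) is a diffeomorphism onto an open subset of M, and it defines there a solution φ with p > 0. Appendix B derives Eq.4.5 from Eq.4.8. ∎

Here are two applications.

**A three-stage universe without jumps.** On I = (−1,1) take

$$a=(1-t^2)^{1/2}e^{2t},\qquad c=\frac{32\,e^{2t}}{\kappa(1-t^2)^{1/2}},\qquad\text{so that}\quad\rho=\cosh(32\,\mathrm{artanh}\,t).$$

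Then

$$\frac{a'}a=2-\frac t{1-t^2},\qquad\frac{a''}a=4-\frac{4t}{1-t^2}-\frac1{(1-t^2)^2}.$$

This universe starts from a = 0 with a′ = +∞ and decelerates. It is expanding and accelerating near t = 0, reaches its greatest size at $t=(\sqrt{17}-1)/4$, and collapses to a = 0 at t = 1.

Here $\Omega=O((1-t^2)^{-3})$, and ρ is comparable to $(1-t^2)^{-16}$. Eq.B.1 below gives $\eta\Omega^4=O(1-t^2)$, so c is admissible. The scenario proposed in [1] is thus realized by a single analytic solution of a theory with an analytic Lagrangian. By Eq.4.5, every nearby solution also begins and ends with zero volume and unbounded 𝒦.

**Bouncing and cyclic universes.** For $a=\cosh t$, $a=(1+t^2)^{1/4}$ or $a=2+\sin t$ on ℝ, the Lemma allows c ≡ 1. These histories are then nonlinearly stable for all time, with linear perturbations travelling at the speed of light. In scalar-tensor Horndeski theory, flat non-singular histories are subject to the no-go theorems of [8] and [9]. Those theorems do not apply here, because the metric is not varied independently.

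In the first example c is unbounded. The Lemma lets us confine the region where c ≠ 1 to arbitrarily short periods at the two ends. The next result shows that, already at the linear level, those periods cannot be removed.

**Proposition:** *Let $\varphi_0(t)$ be a solution on I×Σ of any scalar-scalar theory $L_2+L_3$, with $a=\varphi_0'\to0$ as $t\to t_+$. Suppose that the principal part of the linearized equation is a non-vanishing multiple of $\partial_t^2-c(t)^2a^{-2}\Delta$, with c > 0 and $\int^{t_+}(c/a)\,dt<\infty$. Then there is a smooth linear perturbation for which the first-order part of $g-g_0$ in Eq.4.4 is unbounded. The same holds at $t_-$.*

**Proof:** To first order χ = −aξ. The theory is invariant under translations of t, so ξ ≡ 1 solves the linearized equation. Choose points $x_0,x_1\in\Sigma$ at distance d > 0, and a time $t_1$ with $\int_{t_1}^{t_+}(c/a)\,dt<d/3$.

At $t_1$ prescribe smooth data that agree with ξ ≡ 0 within distance d/3 of $x_0$, and with ξ ≡ 1 within distance d/3 of $x_1$. The linear solution exists on all of I×Σ. By finite speed of propagation, $\xi(t,x_0)=0$ and $\xi(t,x_1)=1$ for all $t\ge t_1$. Hence $\sup_\Sigma|D\xi|\ge1/d$. The mixed orthonormal components of $g-g_0$ are Dξ/a to first order, so they are unbounded. ∎

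For the explosive solutions of [1], a vanishes like $|t-t_\pm|^{q-1}$ with 1 < q < 2, so ∫dt/a converges. A bounded speed is then impossible.

Several of the ideas used above have precedents. Part (i) of Theorem 2 is the easy part, and Horndeski already obtained various homogeneous solutions with H ≠ 0 by adjusting K(φ) [1]. Using φ as a clock, and tuning the Lagrangian so that a prescribed history is stable, is the reconstruction method of Matsumoto and Nojiri for k-essence [10]. As [11] emphasizes, however, attraction among homogeneous solutions does not imply stability against inhomogeneous perturbations. A diverging sound speed has been proposed as a solution of the horizon problem in [12] and [13].

For the Einstein-scalar field equations, nonlinear stability up to the singularity has been proved for particular backgrounds. Examples are the big bang in [14], both bang and crunch in [15], and an isotropizing ekpyrotic big bang in [16]. Those equations are much harder than ours. What is new in Theorem 2 is nonlinear stability, with decay of the curvature perturbation at both ends, for every history and every closed spatial geometry.

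The result has limits, which suggest further work. The function K is designed for the given history. Its Hamiltonian H is bounded below at each value of φ, but in general not uniformly in φ. The proof uses λ > 0, so non-periodic perturbations on ℝ³ are not covered. Lastly, as in the cosmological models of [1], there is no matter and f is fixed, so the theory has one scalar mode and no tensor waves. A realistic theory would have to supply both matter and tensor waves.

## Appendix A: Global Existence of the Perturbed Universes

In this appendix a dot denotes $\partial_\sigma$, a bar denotes the mean over Σ, and subscripts on Λ denote partial derivatives at (θ;Z). Put

$$b:=\dot\rho/\rho=\kappa\tanh\kappa\sigma,\qquad\omega:=|\theta|+|\dot\theta|,\qquad\psi:=\rho(\xi-\bar\xi).$$

Thus V = Dψ and $\dot b+b^2=\kappa^2$. By Eq.4.3, θ is bounded and

$$\int\omega\,d\sigma=\int_I(\beta|\theta|+|\theta'|)\,d\tau\le\int_I\eta\,\Omega\,d\tau<\infty .\qquad\text{Eq.A.1}$$

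By Eq.4.7 the field equation is

$$(\partial_\sigma+b)\Lambda_U+\mathrm{div}\,\Lambda_V=0,\qquad\text{while}\qquad\dot V=bV+DU .\qquad\text{Eq.A.2}$$

Fix δ > 0 so small that $\|Z\|_4\le\delta$ keeps n and $\Lambda_{UU}$ close to 1, and $\Lambda_{VV}$ close to $-\gamma^{-1}$, for all θ in a closed ball about 0 containing its range. Eq.A.2 is then a quasilinear wave equation for ξ.

By the standard local theory ([17], Chapter 16), smooth data have a unique smooth local solution. It continues as long as $(\xi,\dot\xi)$ stays bounded in $H^5\times H^4$ and the equation stays uniformly hyperbolic. The mean $\bar\xi$ is recovered by integrating $\bar U/\rho$. It therefore suffices to prove Eq.4.8 on any interval about σ = 0 on which $\|Z\|_4\le\delta$, with C independent of the interval.

**The equation.** Expanding Eq.A.2 gives

$$\dot U=-bU+(\gamma^{\mu\nu}+A^{\mu\nu})D_\mu D_\nu\psi+B^\mu D_\mu U+S,\qquad\text{Eq.A.3}$$

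where

$$A:=-\frac{\Lambda_{VV}}{\Lambda_{UU}}-\gamma^{-1},\qquad B:=-\frac{2\Lambda_{UV}}{\Lambda_{UU}},\qquad S:=-\frac{b(\Lambda_U-U\Lambda_{UU}+\Lambda_{UV}\cdot V)+\Lambda_{U\theta}\cdot\dot\theta}{\Lambda_{UU}} .$$

The smooth function $\Lambda-\frac12(U^2-|V|^2)$ vanishes at θ = 0 and is $O(|Z|^3)$. The product and composition estimates in $H^4$ ([17], Chapter 13) therefore give

$$\|A\|_4+\|B\|_4\le C|\theta|\,\|Z\|_4,\qquad\|S\|_4\le C\omega\|Z\|_4^2 .\qquad\text{Eq.A.4}$$

Eqs.A.2 and A.3 imply $\sup|\dot Z|\le C(1+\omega)\|Z\|_4$. Since θ is bounded, it follows that

$$\sup|\dot A|\le C\big(|\dot\theta|\sup|Z|+|\theta|\sup|\dot Z|\big)\le C\omega\|Z\|_4 .\qquad\text{Eq.A.5}$$

Now set Π := U + bψ. Using $\dot b+b^2=\kappa^2$, we obtain

$$\dot\psi=\Pi-\bar\Pi,$$

$$\dot\Pi=(\gamma^{\mu\nu}+A^{\mu\nu})D_\mu D_\nu\psi+\kappa^2\psi-b\bar\Pi+B\cdot D\Pi+S-bB\cdot D\psi .$$

Taking the mean gives

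$$\dot{\bar\Pi}=-b\bar\Pi+O(\omega\|Z\|_4^2).$$

Applying Δ², with $\Psi:=\Delta^2\psi$ and $P:=\Delta^2\Pi$, gives

$$\dot\Psi=P,\qquad\dot P=(\gamma^{\mu\nu}+A^{\mu\nu})D_\mu D_\nu\Psi+\kappa^2\Psi+B\cdot DP+\mathcal R,$$

$$\mathcal R:=[\Delta^2,A^{\mu\nu}D_\mu D_\nu]\psi+[\Delta^2,B\cdot D]\Pi+\Delta^2(S-bB\cdot D\psi).$$

Each commutator is a sum, with smooth coefficients, of products of j derivatives of A or B with k derivatives of Dψ or Π. Here j,k ≤ 4 and j+k ≤ 5. One factor thus has at most two derivatives, and is bounded by the embedding $H^4\subset C^2$. The other is bounded in $L^2$. With Eq.A.4 and the Poincaré inequality for ψ, this gives

$$\|\mathcal R\|_0\le C\omega\|Z\|_4^2 .\qquad\text{Eq.A.6}$$

**The energy.** Define

$$\mathcal E:=\bar\Pi^2+\int_\Sigma\big[P^2+(\gamma^{\mu\nu}+A^{\mu\nu})D_\mu\Psi D_\nu\Psi-\kappa^2\Psi^2\big].$$

The function Ψ has mean zero, and κ² < λ. Hence, for small δ, elliptic regularity shows that 𝓔 is uniformly comparable to $\|\Pi\|_4^2+\|\psi\|_5^2$. Since |b| ≤ κ, it is also comparable to $\|Z\|_4^2$.

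Differentiating and integrating by parts,

$$\dot{\mathcal E}=2\bar\Pi\dot{\bar\Pi}+\int_\Sigma\big[2P\mathcal R-(\mathrm{div}B)P^2-2P(D_\mu A^{\mu\nu})D_\nu\Psi+\dot A^{\mu\nu}D_\mu\Psi D_\nu\Psi\big].$$

By Eqs.A.4–A.6,

$$\dot{\mathcal E}=-2b\bar\Pi^2+O(\omega\,\mathcal E^{3/2}).$$

Now b has the sign of σ. In both time directions, therefore, $d\mathcal E/d|\sigma|\le C\delta\,\omega\,\mathcal E$. Gronwall's inequality and Eq.A.1 give $\|Z\|_4\le C\varepsilon$, with C independent of the interval.

Choose $\varepsilon_0$ so that $C\varepsilon_0<\delta/2$. Then $\|Z\|_4$ never reaches δ, the solution extends over all of σ(I), and Eq.4.8 holds there. ∎

## Appendix B: Curvature Estimates and Admissible Speeds

**Proof of Eq.4.5.** Cover Σ by finitely many γ-orthonormal frames $\hat e_\mu$, and use the $g_0$-orthonormal frames $(\partial_\tau,\alpha\hat e_\mu)$. By Eq.4.4, the components of $g-g_0$ are smooth functions of

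$$W:=(n-1,\ \alpha D\xi)=(\beta U/\rho,\ \alpha V/\rho)$$

which vanish at W = 0.

By definition $|\theta^{(j)}|\le\eta\Omega^j$ for j ≤ 2, and η is bounded by Eq.4.3. By Eq.4.8, Z is O(ε) in $C^2(\Sigma)$. Multiplying the equations for $\dot U$ and $\dot V$ by β gives

$$Z_{,\tau}=\beta F_1(b,\theta,Z,DZ)+F_2(\theta,Z)\,\theta',$$

where $F_1$ and $F_2$ are smooth and vanish when Z and DZ do. Hence $Z_{,\tau}$ and $DZ_{,\tau}$ are O(εΩ). Differentiating once more, and using b′ = O(Ω), gives $Z_{,\tau\tau}=O(\varepsilon\Omega^2)$. So any j ≤ 2 frame derivatives of W are $O(\varepsilon\eta\Omega^j)$.

The connection coefficients of $g_0$ in these frames are O(Ω), and their frame derivatives are O(Ω²). With ∇ now the connection of $g_0$, we conclude that

$$|\nabla^j(g-g_0)|\le C\varepsilon\eta\Omega^j,\qquad j=0,1,2 .$$

The case j = 0 is the first estimate. For nearby metrics, the difference of the (1,3) curvature tensors is bounded by $C(|\nabla^2(g-g_0)|+|\nabla(g-g_0)|^2)$, which gives the second. Both curvature tensors are O(Ω²), and 𝒦 is quadratic in the curvature with coefficients smooth in the metric. This gives the third. ∎

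**Proof of the Lemma.** Since ρ′/ρ = βb, we have $(1/\rho)^{(j)}=O(\Omega^j/\rho)$ for j ≤ 2. Consequently, for any c,

$$\eta\le C\,\Omega/\rho .\qquad\text{Eq.B.1}$$

It suffices to specify β = c/a near each end. We then put β = α on the prescribed interval and interpolate by a smooth positive function. The interpolation changes σ near each end only by a constant. By symmetry we consider $t_+$.

Fix $t_1\in(0,t_+)$ beyond the prescribed interval. Let 1/r be Ω with the β terms omitted, so that 0 < r ≤ 1 and r depends only on a. Choose a smooth positive function m on $[t_1,t_+)$ with

$$m(\tau)\le\tfrac12e^{-(\tau-t_1)}\min_{[t_1,\tau]}r,$$

and put

$$q(\tau):=\int_\tau^{t_+}(x-\tau)^2m(x)\,dx .$$

Then $0<q\le r\,e^{-(\tau-t_1)}$, q′ < 0, and q → 0 at $t_+$. The derivatives q′, q″ and q‴ = −2m are bounded. Near $t_+$ set

$$\beta:=-\frac{16\,q'}{\kappa\,q}.$$

Then κσ = −16 ln q + constant, so ρ is comparable to $q^{-16}$. Also $\beta^{(j)}=O(q^{-j-1})$ for j ≤ 2, and 1/r ≤ 1/q. Hence $\Omega=O(q^{-3})$. By Eq.B.1,

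$$\eta\Omega\le\eta\Omega^4=O(q).$$

Since q is integrable and tends to zero, Eq.4.3 holds at this end.

Finally, suppose that $t_+=\infty$ and that 1/a, a′/a and a″/a are bounded on [0,∞). Take β = α there. Then α′ and α″ are O(α), so Ω is bounded and η ≤ Cα/ρ. Moreover

$$\int_0^\infty\frac\alpha\rho\,d\tau\le\int_0^\infty\frac{d\sigma}{\cosh\kappa\sigma}<\infty .$$

The positive integrable function α/ρ has a bounded derivative, so it tends to zero. Thus Eq.4.3 holds in this case also. ∎
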